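\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\sens}{\mathsf{s}}
\newcommand{\bs}{\mathsf{bs}}
\newcommand{\DT}{\mathsf{DT}}

\title{A Counting Proof of Lifting for Arbitrary Gadgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Iyer's lifting theorem for arbitrary gadgets: if $f:\{0,1\}^n\to\{0,1\}$ has sensitivity $s$ and $g:\calX\times\calY\to\{0,1\}$ satisfies $D(g)\geq 3$, then
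\[
D(f\circ g)\geq \log C(f\circ g)\geq s\cdot\bigg(\frac{D(g)}{14\log\rk(g)}-\log\rk(g)\bigg).
\]
Here $D$ is deterministic communication complexity, $C$ is the cover number and $\rk$ is rank. The proof consists of an induction that removes one coordinate at a time and a greedy partition of the rows or columns of $g$. It uses no information theory and no rebalancing of protocols. The same induction shows that sensitivity can be replaced by block-sensitivity for every gadget, at the cost of a larger constant.
\end{abstract}

\section{Introduction}

If a function is hard for two players to compute, must it be much harder to compute something that is sensitive to many copies of it? For $f:\{0,1\}^n\to\{0,1\}$ and a \emph{gadget} $g:\calX\times\calY\to\{0,1\}$, the question concerns the function
\[
f\circ g(x,y):=f(g(x_1,y_1),\ldots,g(x_n,y_n)).
\]
We write $D(g)$ for the deterministic communication complexity of $g$, $\rk(g)$ for the real rank of its $0/1$ matrix, and $C(g)$ for the least number of monochromatic rectangles that cover this matrix. The \emph{sensitivity} $\sens(f)$ is the maximum, over $z\in\{0,1\}^n$, of the number of Hamming neighbors of $z$ at which $f$ differs from $f(z)$.

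\subparagraph*{Connections to Direct Sums and XOR Lemmas.}
Feder, Kushilevitz, Naor and Nisan \cite{FKNN} showed that computing $n$ copies of $g$ costs $\Omega(\sqrt{D(g)})-O(\log\log(|\calX||\calY|))$ bits per copy. Iyer and Rao \cite{IR} proved that computing only the parity of the copies costs $\Omega(D(g))/\log\rk(g)-\log\rk(g)$ bits per copy. Iyer \cite[Theorem 3]{Iyer} then extended their bound from parity to every outer function. The purpose of this paper is to give a simpler proof of his theorem, which we state with explicit constants.

\begin{theorem}[Main Theorem]\label{thm:main}
For every $g$ with $D(g)\geq 3$ and every $f:\{0,1\}^n\to\{0,1\}$,
\[
D(f\circ g)\geq\log C(f\circ g)\geq \sens(f)\cdot\bigg(\frac{D(g)}{14\log\rk(g)}-\log\rk(g)\bigg).
\]
\end{theorem}

\subparagraph*{Connections to Lifting Theorems.}
Simulating a decision tree gives $D(f\circ g)\leq\DT(f)\cdot D(g)$, where $\DT(f)$ is the decision tree complexity of $f$. Matching lower bounds are known for special gadgets whose size grows with $n$, beginning with the index gadget of Raz and McKenzie \cite{RM}; see \cite{MM} for gadgets of low discrepancy. Zhang \cite{Zhang} lifted block-sensitivity using gadgets of constant size. Theorem~\ref{thm:main} differs from these results in that it grows with $D(g)$ while assuming nothing about the structure of $g$. Sawettamalya \cite{Saw} recently proved composition theorems of similar generality for randomized communication.

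\subparagraph*{Techniques.}
The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in \cite{Iyer}, which builds on \cite{IR}. It first finds a dense monochromatic rectangle in $g$. For very biased $g$ it uses an argument of Gavinsky and Lovett \cite{GL}. For the remaining $g$ it conditions a correlated distribution on a rectangle of $f\circ g$, and locates a good coordinate using the chain rule for entropy and KL-divergence. It then runs the recursion of Nisan and Wigderson \cite{NW} on both rank and size, counts the leaves of the resulting protocol, and rebalances the protocol tree.

In place of the information-theoretic part, we use the following lemma. The \emph{sides} of a rectangle $A\times B$ are $A$ and $B$, and their \emph{densities} are $|A|/|\calX|$ and $|B|/|\calY|$.

\begin{lemma}\label{lem:count}
Let $p,\epsilon>0$. Suppose that $g$ takes each value on at least a $p$ fraction of its inputs, and that every monochromatic rectangle of $g$ has a side of density at most $\epsilon$. Then, for every $f$,
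\[
C(f\circ g)\geq\Big(\frac{p}{2\epsilon}\Big)^{\sens(f)}.
\]
\end{lemma}

The simplification comes from looking at one side of a rectangle instead of its area. This helps in two places. First, Lemma~\ref{lem:count} has a direct proof by induction: each coordinate contributes a factor $\epsilon$ for the small side, and a factor $2$ for the choice of that side. Second, rank gives information of exactly this one-sided form, because one side of every monochromatic rectangle has at most about half the rank of $g$. So we greedily remove large sets of rows, and of columns, that have half the rank. If both processes got stuck, Lemma~\ref{lem:count} would apply to what is left and make $C(f\circ g)$ too large. Hence one player can halve the rank with a single short message, and repeating this is the entire protocol.

Several ideas are borrowed. The induction is modeled on Kaibel and Weltge's lower bound for unique disjointness \cite{KW}, which concerns the AND gadget. Fixing one player's input in a coordinate while the other player picks a compatible input is the embedding idea of \cite{BBCR}, also used in \cite{IR,Iyer}. Halving the rank by naming a side of a monochromatic rectangle goes back to Lov\'asz and Saks \cite{LS} (see \cite{BdW,NW}). Greedy covering underlies the direct sum theorems of \cite{FKNN,KKN}, and Hrube\v{s} \cite{Hrubes} and Mackenzie \cite{Mac} apply it to the inputs of one player in a low-rank matrix. Finally, a short sampling argument that bounds $p$ plays the role that \cite{GL} plays in \cite{Iyer}.

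\subparagraph*{Organization.}
Section~\ref{sec:prelim} contains two facts about rank. Lemma~\ref{lem:count} is proved in Section~\ref{sec:count} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:remarks} gives two extensions, which the main proof does not use.

\section{Preliminaries}\label{sec:prelim}

All input sets are finite and logarithms have base $2$. We identify $g$ with its matrix. The leaves of a protocol form a cover by monochromatic rectangles, so $D(\cdot)\geq\log C(\cdot)$. If $h$ is a submatrix of $g$, then $f\circ h$ is a submatrix of $f\circ g$, and so $C(f\circ h)\leq C(f\circ g)$.

\begin{fact}\label{fact:rows}
If $g$ has rank $r$, then it has at most $2^r$ distinct rows and at most $2^r$ distinct columns. In particular, $D(g)\leq r+1$.
\end{fact}
\begin{proof}
A row is determined by its entries in $r$ columns that span the column space, and likewise for columns. Alice can name her row with $r$ bits, and Bob can reply with the answer.
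\end{proof}

\begin{definition}[Thin sets]
Let $g$ have rank $r$. A set of rows of $g$, or a set of columns of $g$, is \emph{thin} if its span has dimension at most $(r+1)/2$.
\end{definition}

\begin{fact}\label{fact:thin}
If $A\times B$ is monochromatic for $g$, then $A$ or $B$ is thin.
\end{fact}
\begin{proof}
Factor the matrix as $UV$, where $U$ has $r$ columns. Let $U_A$ consist of the rows of $U$ indexed by $A$, and $V_B$ of the columns of $V$ indexed by $B$. The matrix $U_AV_B$ is constant, so Sylvester's rank inequality gives $\rk(U_A)+\rk(V_B)\leq r+\rk(U_AV_B)\leq r+1$. Hence $U_AV$ or $UV_B$ has rank at most $(r+1)/2$.
\end{proof}

\section{Proof of Lemma~\ref{lem:count}}\label{sec:count}

Let $f$ attain its sensitivity $s$ at $z$. Since $g$ takes both values, in each coordinate $j$ that is not sensitive at $z$ we can fix an input on which $g$ equals $z_j$. This only passes to a submatrix of $f\circ g$, so we may assume that $n=s$.

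For $0\leq k\leq s$, call $(x,y)\in\calX^k\times\calY^k$ a \emph{hit} if the string $g(x_1,y_1),\ldots,g(x_k,y_k)$ equals $z_1,\ldots,z_k$. Call it a \emph{near miss} if this string equals $z_1,\ldots,z_k$ with exactly one bit flipped.

\begin{claim}\label{claim:hits}
If a rectangle $R\subseteq\calX^k\times\calY^k$ contains no near miss, then a uniformly random point of $\calX^k\times\calY^k$ is a hit lying in $R$ with probability at most $(2\epsilon)^k$.
\end{claim}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $R=P\times Q$, and write the random point as $(xa,yb)$, where $a\in\calX$ and $b\in\calY$ are the last coordinates. Define
\[
A_x:=\{a'\in\calX: xa'\in P\}\quad\text{and}\quad B_y:=\{b'\in\calY: yb'\in Q\}.
\]
If $(x,y)$ is a hit, then $g$ never takes the value $1-z_k$ on $A_x\times B_y$, since that would give a near miss in $R$. In that case $A_x$ or $B_y$ has density at most $\epsilon$. By symmetry, it therefore suffices to bound by $\epsilon\cdot(2\epsilon)^{k-1}$ the probability of the event
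\[
E:\quad (xa,yb)\text{ is a hit lying in }R,\text{ and }A_x\text{ has density at most }\epsilon.
\]

Fix $b$, and consider the rectangle
\[
R_b:=\{x: g(a',b)=z_k\text{ for some }a'\in A_x\}\times\{y: b\in B_y\}.
\]
It contains no near miss, because a near miss $(x,y)\in R_b$ would extend to a near miss $(xa',yb)\in R$. For $E$ to occur, $(x,y)$ must be a hit lying in $R_b$, which by induction has probability at most $(2\epsilon)^{k-1}$. Given $x$ and $y$, the event further requires that $A_x$ has density at most $\epsilon$ and contains $a$, which has probability at most $\epsilon$.
\end{proof}

Now take $k=s$. The function $f\circ g$ equals $f(z)$ on hits and $1-f(z)$ on near misses, so a monochromatic rectangle that contains a hit contains no near miss. At least a $p^s$ fraction of all inputs are hits, and a cover must contain them all. By Claim~\ref{claim:hits}, $p^s\leq C(f\circ g)\cdot(2\epsilon)^s$. \qed

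\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $s=\sens(f)$. We may assume that $s\geq1$, as otherwise there is nothing to prove. The following claim supplies one round of a protocol for $g$.

\begin{claim}\label{claim:partition}
Let $g$ be any gadget of rank $r\geq 2$ with $C(f\circ g)\leq 2^T$. Then either its rows or its columns can be partitioned into at most $\lceil 4r^3\cdot 2^{T/s}\rceil$ thin sets.
\end{claim}
\begin{proof}
Copies of a row or column can share a part, so we may delete duplicates. Then $|\calX|,|\calY|\leq 2^r$ by Fact~\ref{fact:rows}. Set $\epsilon:=2^{-T/s}/(4r^2)$. As long as some thin set makes up more than an $\epsilon$ fraction of the remaining rows, remove it. Separately, do the same for the columns. (Thinness always refers to the whole matrix $g$.) Since $2^r(1-\epsilon)^{r/\epsilon}<1$, each process stops within $\lceil r/\epsilon\rceil$ steps. If either process removes everything, we are done.

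Otherwise we are left with a nonempty submatrix $h$ in which every thin set of rows or columns has density at most $\epsilon$. By Fact~\ref{fact:thin}, every monochromatic rectangle of $h$ has a side of density at most $\epsilon$.

Let $p$ be the frequency of the rarer value in $h$. To bound $p$, sample $r$ of the remaining rows and $r$ of the remaining columns, uniformly and independently. If the sampled rows form a thin set then, as $(r+1)/2<r$, one of them lies in the span of the earlier ones, which form a thin set. All the rows in the span of a thin set again form a thin set, so this has probability at most $r\epsilon$. The same holds for the columns. Thus with probability at least $1-2r\epsilon>1/2$ neither sample is thin, and then by Fact~\ref{fact:thin} both values occur among the $r^2$ sampled entries. The union bound gives $r^2p>1/2$.

Applying Lemma~\ref{lem:count} to $h$ now yields a contradiction:
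\[
2^T\geq C(f\circ h)\geq\Big(\frac{p}{2\epsilon}\Big)^s>\Big(\frac{1}{4r^2\epsilon}\Big)^s=2^T.\qedhere
\]
\end{proof}

Let $r=\rk(g)$ and $T=\log C(f\circ g)$. Since $D(g)\geq3$, Fact~\ref{fact:rows} gives $r\geq2$. The players maintain a submatrix that contains their input, starting with $g$ itself. While its rank $\rho$ is at least $2$, Claim~\ref{claim:partition} applies to it with the same $T$. The player whose side is partitioned announces the part that contains their input, using at most $T/s+3\log r+3$ bits, and both players restrict to that part.

The new rank is at most $(\rho+1)/2$, so each round at least halves $\rho-1$. After at most $\lceil\log r\rceil$ rounds the rank is at most $1$, and by Fact~\ref{fact:rows} two more bits suffice. Since $\log r\geq 1$,
\[
D(g)\leq\lceil\log r\rceil\cdot\Big(\frac Ts+3\log r+3\Big)+2\leq 14\log r\cdot\Big(\frac Ts+\log r\Big).
\]
Solving for $T$ proves the theorem. \qed

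\section{Concluding Remarks}\label{sec:remarks}

We end with two extensions, which correspond to the two closing remarks of \cite{Iyer}.

\begin{enumerate}
\item The \emph{block-sensitivity} $\bs(f)$ is the largest $t$ for which there are a point $z$ and disjoint sets $S_1,\ldots,S_t$ of coordinates such that flipping any one $S_i$ in $z$ changes $f$. Iyer observed that $\sens(f)$ can be replaced by $\bs(f)$ when the complement of every row of $g$ is also a row. This assumption can be dropped. For every $f$ and every $g$ with $D(g)\geq3$,
\begin{equation}\label{eq:bs}
\log C(f\circ g)\geq\bs(f)\cdot\bigg(\frac{D(g)}{22\log\rk(g)}-\log\rk(g)\bigg).
\end{equation}

To prove this, let $t=\bs(f)\geq1$, and first suppose that $g$ satisfies the hypotheses of Lemma~\ref{lem:count}. Define a partial gadget $G$ on $\calX^2\times\calY^2$ by setting $G(aa',bb'):=g(a,b)$ whenever $g(a',b')=1-g(a,b)$. It takes each value on at least a $p^2$ fraction of $\calX^2\times\calY^2$.

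Let $A\subseteq\calX^2$ and $B\subseteq\calY^2$ have density greater than $2\epsilon$. Call $a$ \emph{heavy} if $\{a':aa'\in A\}$ has density greater than $\epsilon$, and define heavy $b$ in the same way from $B$. On each side, more than an $\epsilon$ fraction of the elements are heavy. So for either value $v$ there are heavy $a,b$ with $g(a,b)=v$, and then there are $aa'\in A$ and $bb'\in B$ with $g(a',b')=1-v$. Hence any rectangle on which $G$ omits a value has a side of density at most $2\epsilon$. The proof of Claim~\ref{claim:hits} uses no other property of the gadget, so the claim holds for $G$ and the target string $0^t$, with $2\epsilon$ in place of $\epsilon$.

Map $t$ inputs $(a_ia_i',b_ib_i')$ of $G$ to an input of $f\circ g$ as follows. A coordinate $j\in S_i$ receives $(a_i,b_i)$ if $z_j=0$, and $(a_i',b_i')$ if $z_j=1$. Every other coordinate $j$ receives a fixed input of value $z_j$. Preimages of rectangles are rectangles, and $f\circ g$ equals $f(z)$ on the images of hits and $1-f(z)$ on the images of near misses. Therefore $C(f\circ g)\geq(p^2/(4\epsilon))^t$.

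Now repeat Section~\ref{sec:main} with this bound in place of Lemma~\ref{lem:count}, and with $\epsilon:=2^{-T/t}/(16r^4)$. Each round costs at most $T/t+5\log r+5$ bits, and \eqref{eq:bs} follows.

One can combine \eqref{eq:bs} with the bound $D(f\circ g)\geq\deg(f)\cdot\log(\rk(g)-1)$ of \cite[Section 4.1]{Iyer}, where $\deg(f)$ is the degree of $f$ as a real multilinear polynomial. For $D(g)\geq4$ we have $\rk(g)\geq3$, and the two bounds give $D(f\circ g)=\Omega(\min\{\bs(f),\deg(f)\}\cdot\sqrt{D(g)})$. Since $\DT(f)\leq\bs(f)^3$ \cite{BBCMW} and $\DT(f)\leq2\deg(f)^3$ \cite{Mid}, every such gadget satisfies
\[
D(f\circ g)=\Omega\big(\DT(f)^{1/3}\cdot\sqrt{D(g)}\big).
\]
The exponent obtained in \cite{Iyer} for general gadgets is $1/6$.

\item The linear algebra in Sections~\ref{sec:prelim} and~\ref{sec:main} is valid over any field. Thus Theorem~\ref{thm:main} and \eqref{eq:bs} hold, with the same constants, when $\rk(g)$ is the rank over an arbitrary field. The version of Theorem~\ref{thm:main} over $\mathbb F_2$ is sketched in \cite{Iyer}, where it is credited to Rao.
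\end{enumerate}

\end{document}
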